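\documentclass[10pt,leqno]{article}
\usepackage{amsmath,amssymb}
\def\CC{{\mathbb C}}
\def\RR{{\mathbb R}}
\def\ZZ{{\mathbb Z}}
\def\cR{{\mathcal R}}
\def\cM{{\mathcal M}}
\def\ub{\bar u}
\def\sgn{\operatorname{sgn}}
\def\qed{\hfill$\Box$\medskip}
\newtheorem{thm}{Theorem}[section]
\newtheorem{pr}[thm]{Proposition}
\newtheorem{lm}[thm]{Lemma}

\title{\bf The Period Map of the Lagrange Top}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

MS Classification 37J35, 37J40, 70E17, 14H70

\begin{abstract}
Gavrilov and Zhivkov showed that the Lagrange top moves linearly on a
generalized Jacobian. We lift their theorem to the unreduced top and decide
when the real periods of the Jacobian determine the invariant torus. For the
unreduced top this happens if and only if $I_3\le\frac32I_1$, and the period
map is then a diffeomorphism onto an explicit domain. For the Euler--Poisson
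equations it happens on every symplectic leaf if and only if
$I_1\le I_3\le\frac85I_1$. The same inequalities are necessary and sufficient
for Kolmogorov's condition to hold on all Liouville tori.
\end{abstract}

\tableofcontents

\section{Introduction}

A heavy rigid body with a fixed point is a Hamiltonian system on
${\rm T^*SO(3)}$. It is a Lagrange top if two principal moments of inertia
agree, $I_1=I_2$, and the center of mass lies on the third axis. Choose units
in which $I_1=1$, $I_3=1+m$ with $m>-1$, and the vector of the center of mass,
multiplied by the weight, is $\chi=(0,0,1)$. In the body frame the angular
momentum $M$, the angular velocity $\Omega$ and the unit vector $\Gamma$ of
gravity satisfy
\begin{equation}\label{EP}
\frac{dM}{dt}=M\times\Omega+\chi\times\Gamma,\qquad
\frac{d\Gamma}{dt}=\Gamma\times\Omega,\qquad
M=\big(\Omega_1,\Omega_2,(1+m)\Omega_3\big).
\end{equation}
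The functions
$$
h=\tfrac12|M|^2-\Gamma_3,\qquad a=\langle M,\Gamma\rangle,\qquad b=M_3
$$
are in involution, and the energy is
$$
H=h+\tfrac12\,c\,b^2,\qquad c=-\frac{m}{1+m}>-1 .
$$
The flows of $a$ and $b$ are the rotations about the vertical and about the
axis of the body. Reduction by the first of them gives the system (\ref{EP})
on the symplectic leaf $\cM_a=\{|\Gamma|=1,\ \langle M,\Gamma\rangle=a\}$.

Gavrilov and Zhivkov \cite[Theorem 2.2]{GZ} proved that a generic complex
level set of (\ref{EP}) is an affine part of the generalized Jacobian of an
elliptic curve with two points identified, and that the flows are linear
there. This was extended to polynomial Lax matrices by Gavrilov \cite{G}.
Vivolo \cite{V} and Audin \cite{Au} used generalized Jacobians to compute the
monodromy of Liouville tori, and Izosimov \cite{Iz} related the singularities
of such systems to those of the spectral curve.

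The theorem of \cite{GZ} concerns one level set at a time. It shows that the
motion on a Liouville torus is described by a lattice of periods. It does not
say which lattices occur, or whether two tori can have the same lattice. These
questions are the subject of the present paper.

The real periods have a simple meaning. They are the period $T$ of the
nutation and the two angles $\Phi$, $\Psi_m$ through which the body turns in
this time, about the vertical and about its own axis. We prove two global
theorems of Torelli type.
\begin{itemize}
\item The triple $(T,\Phi,\Psi_m)$, continued analytically over the set of all
Liouville tori in ${\rm T^*SO(3)}$, determines the torus {\it if and only if}
$I_3\le\frac32I_1$. In this case the period map is a diffeomorphism onto a
domain given by elementary inequalities (Theorem \ref{full}).
\item The real period lattice of (\ref{EP}) determines the torus on every leaf
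$\cM_a$ {\it if and only if} $I_1\le I_3\le\frac85I_1$
(Theorem \ref{reduced}).
\end{itemize}
A material body satisfies $I_3\le2I_1$, so all three thresholds are physical.

The infinitesimal form of these statements is Kolmogorov's non--degeneracy
condition, and we obtain it under exactly the same inequalities (Theorem
\ref{kam}). Let us compare this with earlier work. Kolmogorov's condition is
known near suitable singular fibers of an integrable system, and hence almost
everywhere if the system is analytic (Kn\"orrer \cite{Kn}, Zung \cite{Z}).
Broer, Han{\ss}mann, Hoo and Naudot \cite{BHHN} use local results of this kind
for the top near gyroscopic stabilization. The closest result valid on {\it
all} tori is Horozov's theorem \cite{Ho} on the spherical pendulum, which is
the case $m=0$, $a=0$ of (\ref{EP}). Gavrilov and Vivolo \cite{GV} related it
to the non--degeneracy of the real period function of the $A_3$ singularity.
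We know of no earlier result covering all tori of a top with $m\ne0$, or all
tori of the unreduced top.

In section \ref{alg} we lift the theorem of \cite{GZ} to the unreduced phase
space. The sigma function formulae used there are Klein's \cite{Kl}. In
section \ref{expl} we compute the differential of the period map and prove
three sharp inequalities for its inverse. The differential becomes diagonal
when the branch points are taken as coordinates, an idea which comes from
Whitham's modulation theory \cite{FFM}. The global theorems are proved in
section \ref{real}, and Kolmogorov's condition is treated in section
\ref{last}. We consider only smooth level sets and the usual real structure.

\section{Algebraic Structure}\label{alg}

From now on a dot denotes the derivative along the flow of $h$. Let
$\varphi,\vartheta,\psi$ be the Euler angles and $u=\Gamma_3=\cos\vartheta$.
Lagrange's equations read
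\begin{equation}\label{lag}
\dot u^2=P(u),\qquad \dot\varphi=\frac{a-bu}{1-u^2},\qquad
\dot\psi=\frac{b-au}{1-u^2},
\end{equation}
where
$$
P(u)=2(u+h)(1-u^2)-a^2-b^2+2abu=-2(u-e_1)(u-e_2)(u-e_3).
$$
Note that
\begin{equation}\label{roots}
h=-(e_1+e_2+e_3),\qquad (a\mp b)^2=-P(\pm1).
\end{equation}
The polynomial $P$ is the cubic resolvent of the quartic
$\lambda^4+2b\lambda^3+2h\lambda^2-2a\lambda+1$ which defines the spectral
curve in \cite{GZ}. Thus the genericity assumption of that paper means that
$P$ has simple roots.

We pass to the double cover of the configuration space, using the
Cayley--Klein parameters
$$
\begin{pmatrix}\alpha&\beta\\ \gamma&\delta\end{pmatrix}=
\begin{pmatrix}
\cos\frac\vartheta2\,e^{i(\varphi+\psi)/2}&
i\sin\frac\vartheta2\,e^{i(\varphi-\psi)/2}\\[2pt]
i\sin\frac\vartheta2\,e^{-i(\varphi-\psi)/2}&
\cos\frac\vartheta2\,e^{-i(\varphi+\psi)/2}
\end{pmatrix}.
$$
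The complex phase space is then the tangent bundle of ${\rm SL}(2,\CC)$. On it
$u=\alpha\delta+\beta\gamma$ and
\begin{equation}\label{ck}
h=2(\dot\alpha\dot\delta-\dot\beta\dot\gamma)-u,\quad
i(a+b)=2(\dot\alpha\delta-\alpha\dot\delta),\quad
i(b-a)=2(\dot\beta\gamma-\beta\dot\gamma).
\end{equation}
Fix $(h,a,b)\in\CC^3$ such that $P$ has simple roots, and let ${\cal T}$ be
the corresponding level set. On the elliptic curve $E=\{v^2=P(u)\}$, with
origin $\infty$, mark the points
$$
Q_-=\big(-1,\,i(a+b)\big),\qquad Q_+=\big(1,\,i(b-a)\big).
$$
The generalized Jacobian of $E$ with the three points $\infty,Q_-,Q_+$
identified is
$$
J=H^0\big(E,\Omega^1(\infty+Q_-+Q_+)\big)^*\big/
H_1\big(E\setminus\{\infty,Q_-,Q_+\},\ZZ\big).
$$
It is an extension $\phi:J\to E$ of $E$ by $(\CC^*)^2$, see \cite{Se}.

\begin{thm}\label{jac}
The level set ${\cal T}$ is biholomorphic to $J\setminus\phi^{-1}(\infty)$.
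The Hamiltonian vector fields of $h,a,b$, and hence that of $H$, are
translation invariant on $J$.
\end{thm}

\noindent{\bf Proof.} Put $v=\dot u$. On ${\cal T}$ we have
\begin{align*}
\begin{pmatrix}\alpha\\ \dot\alpha\end{pmatrix}(\delta\ \ \dot\delta)&=
\frac14\begin{pmatrix}2(u+1)&v-i(a+b)\\ v+i(a+b)&ab+(1-u)(h+u)\end{pmatrix},\\
\begin{pmatrix}\beta\\ \dot\beta\end{pmatrix}(\gamma\ \ \dot\gamma)&=
\frac14\begin{pmatrix}2(u-1)&v-i(b-a)\\ v+i(b-a)&ab-(1+u)(h+u)\end{pmatrix}.
\end{align*}
Here the two lower right entries are found from the formula for $h$ and the
equality of the two determinants. The other entries are immediate from
(\ref{ck}). Conversely these equations imply that the point lies on
${\cal T}$.

Both matrices on the right have determinant $(P(u)-v^2)/16$. They can vanish
only if $-1$, respectively $1$, is a double root of $P$. A non--zero matrix of
rank one is the product of a column and a row, uniquely up to $\CC^*$.
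Therefore $(u,v):{\cal T}\to E\setminus\{\infty\}$ is a principal
$(\CC^*)^2$--bundle.

Uniformize $E$ by $u=-2\wp(t)-h/3$, $v=-2\wp'(t)$. Let $t_\pm$ correspond to
$Q_\pm$ and put
$$
f_\pm(t)=\frac{\sigma(t-t_\pm)}{\sigma(t)\,\sigma(t_\pm)}\,e^{\zeta(t_\pm)t}.
$$
The addition formulae for $\sigma$ and $\zeta$ give
$$
f_\pm(t)f_\pm(-t)=\wp(t_\pm)-\wp(t)=\frac{u\mp1}2,\qquad
f_\pm'(t)f_\pm(-t)+f_\pm(t)f_\pm'(-t)=\frac{v(Q_\pm)}2 .
$$
Hence the functions
$$
\alpha=e^{z_-}f_-(t),\quad \delta=e^{-z_-}f_-(-t),\quad
\beta=e^{z_+}f_+(t),\quad \gamma=e^{-z_+}f_+(-t)
$$
and their $t$--derivatives solve the two matrix equations: three entries agree
by the above, and the fourth because the determinants vanish. As
$(t,z_-,z_+)$ varies we obtain all of ${\cal T}$. Two triples give the same
point exactly when they differ by a period of
$(dt,-d\log f_-,-d\log f_+)$. The form $d\log f_\pm$ has simple poles at
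$Q_\pm$ and $\infty$ only, so these three forms are a basis of
$H^0(E,\Omega^1(\infty+Q_-+Q_+))$. This proves the first assertion. The vector
fields of $h,a,b$ are $\partial_t$,
$\frac i2(\partial_{z_-}+\partial_{z_+})$ and
$\frac i2(\partial_{z_-}-\partial_{z_+})$. \qed

\noindent{\bf Remark.} Dividing by the flow of $a$ leaves the forms $dt$ and
$d\log(f_-/f_+)$. The level set of (\ref{EP}) is therefore an affine part of
the generalized Jacobian of $E$ with $Q_-$ and $Q_+$ identified, which is the
description found in \cite{GZ}.

\section{Explicit Formulae for the Periods}\label{expl}

\subsection{The real periods}

Let $\cR\subset\RR^3$ be the set of $(h,a,b)$ for which $P$ has simple roots
and is positive somewhere on $(-1,1)$. It is classical that $\cR$ is the set
of regular values attained by $(h,a,b)$ on ${\rm T^*SO(3)}$, and that each of
the corresponding level sets is a single torus \cite{CB}. Since $P(\pm1)\le0$,
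on $\cR$ we have
$$
e_3\le-1\le e_2<e_1\le1,\qquad e_3<e_2 .
$$
All these inequalities are strict on the dense subset
$\cR^\circ=\{a^2\ne b^2\}$. The function $u(t)$ oscillates in $[e_2,e_1]$.
With $dt=du/\sqrt P$, its period and mean value are
$$
T=\oint dt,\qquad \ub=\frac1T\oint u\,dt\in(e_2,e_1).
$$
On a Liouville torus the time $T$ map of $h$ is a rotation about the vertical
composed with a rotation about the axis. The two angles are analytic functions
$\cR\to\RR/2\pi\ZZ$, because the period lattice of a Liouville torus depends
analytically on the torus. On $\cR^\circ$ they are represented by
$\Delta\varphi=\oint\dot\varphi\,dt$ and $\Delta\psi=\oint\dot\psi\,dt$. To
continue these integrals across $a^2=b^2$ we use
$$
\theta(x)=\sqrt{-P(x)}\,\oint\frac{dt}{|x-u|},\qquad
x\in(e_3,e_2)\cup(e_1,\infty).
$$
This function is defined for any cubic $P=-2\prod(u-e_i)$ with $e_3<e_2<e_1$.
Up to a factor it is the quasi--momentum of Lam\'e's equation, and the next
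lemma is classical.

\begin{lm}\label{theta}
The function $\theta$ extends to increasing homeomorphisms
$[e_3,e_2]\to[0,2\pi]$ and $[e_1,\infty)\to[2\pi,\infty)$, which are jointly
continuous in $x$ and the roots.
\end{lm}

\noindent{\bf Proof.} As $P'''=-12$, we have
$P(x)-P(u)-\frac12(x-u)\big(P'(x)+P'(u)\big)=(x-u)^3$. Together with
$\ddot u=P'(u)/2$ this gives
\begin{equation}\label{exact}
\frac{P(x)}{(x-u)^2}-\frac{P'(x)}{2(x-u)}
=x-u+\frac{d}{dt}\,\frac{\dot u}{x-u}.
\end{equation}
Integrating over a period we find $\theta'(x)=T|x-\ub|/\sqrt{-P(x)}>0$.
Clearly $\theta\to0$ at $e_3$ and $\theta\to\infty$ at infinity. Let
$|x-e_j|=\varepsilon\to0$, $j=1,2$. Near a time $t=0$ at which $u=e_j$ we have
$|x-u|=\varepsilon+\frac14|P'(e_j)|t^2+O(t^4)$. The integral is thus
asymptotic to $2\pi/\sqrt{\varepsilon|P'(e_j)|}$, and $\theta\to2\pi$. Joint
continuity follows on integrating $\theta'$ from $e_3$ or from $e_1$. \qed

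By (\ref{lag}) and (\ref{roots}), on $\cR^\circ$ we have
$\Delta\varphi\mp\Delta\psi=\sgn(a\mp b)\,\theta(\pm1)$. With $\sgn0=1$, define
on $\cR$
\begin{equation}\label{xieta}
\xi=\sgn(a-b)\big(\theta(1)-2\pi\big)\in\RR,\qquad
\eta=\sgn(a+b)\,\theta(-1)\in\RR/4\pi\ZZ .
\end{equation}
These functions are continuous, because $\theta(1)=2\pi$ if $a=b$, and
$\theta(-1)\in\{0,2\pi\}$ if $a=-b$. The equations
\begin{equation}\label{phipsi}
\Phi-\Psi=\xi,\qquad \Phi+\Psi=\eta+2\pi
\end{equation}
define a continuous map $(\Phi,\Psi)$ from $\cR$ to the cylinder
$Z=\RR^2/\ZZ(2\pi,2\pi)$. On $\cR^\circ$ it equals
$(\Delta\varphi,\Delta\psi+2\pi)$ for $a>b$ and
$(\Delta\varphi+2\pi,\Delta\psi)$ for $a<b$. It is therefore a lift of the two
rotation angles, and in particular it is analytic.

The vector field of $H$ is that of $h$ plus $cb$ times that of $b$.
Accordingly we define the {\it period map} of the top by
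$$
\Pi_m=(T,\Phi,\Psi_m):\ \cR\to\RR_+\times Z,\qquad \Psi_m=\Psi+c\,b\,T .
$$

\subsection{The differential of the period map}

Put $V=\prod_{i<j}(e_i-e_j)$ and
$$
w_a=\tfrac12a^2-h,\qquad w_b=\tfrac12b^2-h,\qquad n(u)=\tfrac12ab-u(u+h).
$$

\begin{pr}\label{diff}
The map $\Pi_0$ is a local diffeomorphism, and
\begin{equation}\label{det}
\det\frac{\partial(T,\Phi,\Psi)}{\partial(h,a,b)}=\frac{T^3P(\ub)}{4V^2}>0 .
\end{equation}
In the local coordinates $(T,\Phi,\Psi)$ we have, for fixed $T$,
\begin{equation}\label{dadb}
T\,da=G_{aa}\,d\Phi+G_{ab}\,d\Psi,\qquad T\,db=G_{ab}\,d\Phi+G_{bb}\,d\Psi,
\end{equation}
where
$$
G_{aa}=\sum_{i=1}^3\frac{e_i-w_a}{e_i-\ub},\qquad
G_{bb}=\sum_{i=1}^3\frac{e_i-w_b}{e_i-\ub},\qquad
G_{ab}=\sum_{i=1}^3\frac{n(e_i)}{e_i-\ub}.
$$
\end{pr}

\noindent{\bf Proof.} By continuity it suffices to work on $\cR^\circ$. Let
$$
S=\oint\frac{\sqrt{P(u)}}{1-u^2}\,du ,
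$$
where the contour surrounds $[e_2,e_1]$ and leaves $e_3$ and $\pm1$ outside.
Then $dS=T\,dh-\Delta\varphi\,da-\Delta\psi\,db$, so
$$
L:=\frac1T\,\frac{\partial(-T,\Phi,\Psi)}{\partial(h,a,b)}
=-\frac1T\,{\rm Hess}\,S .
$$
Differentiate twice along a straight line with parameter $\lambda$ in the
$(h,a,b)$--space:
$$
S_{\lambda\lambda}=\oint r(u)\,dt,\qquad
r=\frac{2PP_{\lambda\lambda}-P_\lambda^2}{4(1-u^2)P}.
$$
The numerator of $r$ has degree at most four in $u$. It vanishes at $u=\pm1$,
since $-P(\pm1)$ is the square of an affine function of $\lambda$. Thus $r$ is
the sum of its principal parts at the $e_i$. As
$P_\lambda(e_i)=-P'(e_i)\,de_i/d\lambda$, we get
$$
r=-\sum_i\frac{P'(e_i)}{4(1-e_i^2)(u-e_i)}\Big(\frac{de_i}{d\lambda}\Big)^2 .
$$
Integrating (\ref{exact}) with $x=e_i$ over the contour gives
$P'(e_i)\oint dt/(u-e_i)=2T(e_i-\ub)$. Hence, as a quadratic form,
\begin{equation}\label{diag}
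L=\frac12\sum_{i=1}^3\frac{e_i-\ub}{1-e_i^2}\,de_i^2 .
\end{equation}
By (\ref{roots}) the $e_i$ are local coordinates on $\cR^\circ$, with
$$
\frac{\partial h}{\partial e_i}=-1,\qquad
\frac{\partial a}{\partial e_i}=\frac{b-ae_i}{2(1-e_i^2)},\qquad
\frac{\partial b}{\partial e_i}=\frac{a-be_i}{2(1-e_i^2)} .
$$
Moreover $\prod(1-e_i^2)=-\frac14(a^2-b^2)^2$, so the determinant of this
matrix is $\pm V/(a^2-b^2)$. It follows that $\det L=-P(\ub)/(4V^2)$, which is
(\ref{det}).

Next, $T(dh,da,db)^t=L^{-1}(-dT,d\Phi,d\Psi)^t$. By (\ref{diag}) the entry of
$L^{-1}$ indexed by $f,g\in\{h,a,b\}$ is
$$
2\sum_i\frac{1-e_i^2}{e_i-\ub}\,
\frac{\partial f}{\partial e_i}\frac{\partial g}{\partial e_i}.
$$
To obtain (\ref{dadb}) it remains to put $u=e_i$ in the identities
\begin{equation}\label{ids}
\begin{aligned}
(b-au)^2&=2(1-u^2)(u-w_a)-P(u),\\
(a-bu)^2&=2(1-u^2)(u-w_b)-P(u),\\
(a-bu)(b-au)&=2(1-u^2)\,n(u)+uP(u).
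\end{aligned}
\end{equation}
\qed

\subsection{Three inequalities}

The thresholds $\frac32$ and $\frac85$ come from the following estimates. Put
$$
\rho=G_{bb}-G_{ab}^2/G_{aa}.
$$

\begin{pr}\label{ineq}
{\rm i)} Everywhere on $\cR$
$$
1<G_{aa}<3,\qquad 1<G_{bb}<3,\qquad G_{ab}<-1,
$$
and consequently $\rho<\frac83$.

{\rm ii)} On the two segments of $\cR$ given by $a=b=0$, $h>-1$, $h\ne1$, the
pair $(G_{bb},\rho)$ tends to $(3,\frac83)$ as $h\to-1$ and to $(1,0)$ as
$h\to1$. Moreover $\rho\to-\infty$ as $h\to\infty$.
\end{pr}

\noindent{\bf Proof.} Let $p=e_1-e_3$, $q=e_2-e_3$ and $s=\ub-e_3$, so that
$0<q<s<p$. In the variable $y=u-e_3$ we have
$dt^2=(dy/y)^2\big/\,2(p+q-y-pq/y)$, which is invariant under
$y\mapsto pq/y$. Thus $s$ is also the mean value of $\frac12(y+pq/y)$, and
\begin{equation}\label{gm}
s^2>pq .
\end{equation}
Let $\kappa=P'(\ub)/P(\ub)=\sum(\ub-e_i)^{-1}$. The function $P'(u)=2\ddot u$
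has mean value zero and $P'$ is strictly concave. By Jensen's inequality
$\kappa>0$. On the other hand
$$
2-\kappa s=\frac{s^2-pq}{(p-s)(s-q)}>0 .
$$
Since $P>0$ on $(e_2,e_1)$, the first identity (\ref{ids}) shows that
$w_a\le e_2$. It also shows that $P(w_a)\le0$, so $w_a\ge e_3$. Therefore
$0<\ub-w_a\le s$, and
$$
G_{aa}=3-\kappa(\ub-w_a)\in(1,3).
$$
The same argument applies to $G_{bb}$.

To estimate $G_{ab}$ write $w_a=e_3+q\sin^2\mu$, $w_b=e_3+q\sin^2\nu$ with
$\mu,\nu\in[0,\frac\pi2]$, and put $X=\cos\mu\cos\nu$, $Y=\sin\mu\sin\nu$.
Then $X,Y\ge0$ and $X+Y\le1$. By (\ref{ids}) and continuity,
$n(e_i)^2=(e_i-w_a)(e_i-w_b)$. In particular $|n(e_2)|=qX$ and $|n(e_3)|=qY$.
Since $4n=P'-2(1-u^2)$, we have $n(e_1)<0$. The Cauchy--Schwarz inequality now
gives
$$
-n(e_1)=\sqrt{(p-q+q\cos^2\mu)(p-q+q\cos^2\nu)}\ \ge\ p-q+qX .
$$
Hence
$$
-G_{ab}\ \ge\ \frac{p-q+qX}{p-s}-\frac{qX}{s-q}-\frac{qY}{s}.
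$$
The right side is affine in $(X,Y)$. Its values at $(0,0)$, $(1,0)$ and
$(0,1)$ are
$$
1+\frac{s-q}{p-s},\qquad 1+\frac{s^2-pq}{(p-s)(s-q)},\qquad
1+\frac{s^2-pq}{s(p-s)} .
$$
All three exceed $1$ by (\ref{gm}), and i) follows.

If $a=b=0$, the roots of $P$ are $1,-1,-h$. We find
$$
G_{aa}=G_{bb}=A+B,\quad G_{ab}=B-A,\quad \rho=\frac{4AB}{A+B},\qquad
A=\frac{1+h}{1-\ub},\quad B=\frac{1-h}{1+\ub}.
$$
As $h\to-1$ the oscillation of $u$ in $[-h,1]$ becomes harmonic, so $A\to2$
and $B\to1$. As $h\to1$ the period tends to infinity, while the time spent
outside any neighborhood of $u=-1$ stays bounded. Thus $\ub\to-1$ and $A\to1$.
Also $q\to0$, and $|B|\le q/(s-q)\to0$ by (\ref{gm}). Finally $AB\le1-h^2$ for
$h>1$, while $1<A+B<3$. This proves ii). \qed

\section{Real tori and their periods}\label{real}

For $T>0$ and $\Phi\in\RR$ choose $y\equiv\Phi \pmod{2\pi}$ with
$|y-\sqrt{T^2+\pi^2}\,|\le\pi$, and put
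$$
W(T,\Phi)=y+\frac{T^2}y-2\pi
+\frac c2\left(\frac{3T^2}y+\frac{y\,(y^2-4\pi^2)}{T^2}\right).
$$
When there are two choices of $y$, they give the same value.

\begin{thm}\label{full}
The following conditions are equivalent.

{\rm i)} $m\le\frac12$, that is $I_3\le\frac32I_1$.

{\rm ii)} $\Pi_m$ is a local diffeomorphism at every point of $\cR$.

{\rm iii)} $\Pi_m$ is injective.

\noindent
If they hold, $\Pi_m$ is an analytic diffeomorphism of $\cR$ onto the domain
in $\RR_+\times Z$ given, for the representative with $0\le\Phi<2\pi$, by
\begin{equation}\label{image}
T^2>\Phi\,(2\pi-\Phi),\qquad -W(T,\Phi)<\Psi_m-\Phi<W(T,-\Phi).
\end{equation}
\end{thm}

The Liouville tori of (\ref{EP}) on $\cM_a$ are parametrized by the slice
$\cR_a$ of $\cR$ on which $a$ is fixed. The flows of $H$ and $b$ identify such
a torus with $\RR^2/\Lambda^\RR$, where
$$
\Lambda^\RR=\ZZ\,(T,-\Psi_m)\oplus\ZZ\,(0,2\pi).
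$$
This is the real period lattice of the generalized Jacobian of \cite{GZ},
written in the basis of the two invariant vector fields. To know it is to know
the value of
$$
\Pi_{m,a}=(T,\Psi_m):\ \cR_a\to\RR_+\times\RR/2\pi\ZZ .
$$

\begin{thm}\label{reduced}
The following conditions are equivalent.

{\rm i)} $0\le m\le\frac35$, that is $I_1\le I_3\le\frac85I_1$.

{\rm ii)} For every $a$, the map $\Pi_{m,a}$ is a local diffeomorphism at
every point of $\cR_a$.

{\rm iii)} For every $a$, distinct Liouville tori on $\cM_a$ have distinct
lattices $\Lambda^\RR$.

\noindent
If {\rm i)} fails, then {\rm ii)} and {\rm iii)} fail already for $a=0$.
\end{thm}

\noindent{\bf Remark.} For $m\le\frac12$ Theorem \ref{full} classifies the
Liouville tori filled with periodic motions. They correspond bijectively to
the points of (\ref{image}) with $\Phi/\pi$ and $\Psi_m/\pi$ rational.

\medskip

We first treat $m=0$. Use $\xi,\eta$ from (\ref{phipsi}) as coordinates on
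$Z$, denote by $\|\eta\|\in[0,2\pi]$ the distance from $\eta$ to $4\pi\ZZ$,
and put
$$
\theta_+=|\xi|+2\pi,\qquad \theta_-=\|\eta\|,\qquad
D=\big\{4T^2>\theta_+^2-\theta_-^2\big\}\subset\RR_+\times Z .
$$

\begin{pr}\label{zero}
The map $\Pi_0$ is a diffeomorphism of $\cR$ onto $D$. The functions $a,b$ on
$D$ extend continuously to its boundary in $\RR_+\times Z$. On the boundary,
with $|\eta|\le2\pi$,
\begin{equation}\label{bd}
a-b=\sgn\xi\cdot\frac{\theta_+(\theta_+^2-4\pi^2)}{2T^3},\qquad
a+b=\frac{\eta\,(4\pi^2-\eta^2)}{2T^3}.
\end{equation}
\end{pr}

\noindent{\bf Proof.} For a point of $\cR$ the function
$U(\tau)=T^2\big(u(T\tau)-\ub\big)$ has period $1$ and mean value $0$. It
satisfies $(dU/d\tau)^2=-2\prod(U-\varepsilon_i)$, where
$\varepsilon_i=T^2(e_i-\ub)$. For each value of the modulus $k\in(0,1)$,
$$
k^2=\frac{\varepsilon_1-\varepsilon_2}{\varepsilon_1-\varepsilon_3},
$$
there is exactly one cubic $P_k=-2\prod(U-\varepsilon_i)$ normalized in this
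way. Indeed, the period is $1$ when $\varepsilon_1-\varepsilon_3=8K(k)^2$,
with $K$ the complete elliptic integral, and the mean value fixes the
translation. Let $\theta_k$ be the function of Lemma \ref{theta} for $P_k$.
The substitution gives $\theta(\pm1)=\theta_k\big(T^2(\pm1-\ub)\big)$.

Fix $(\xi,\eta)$ and $k$. By Lemma \ref{theta} there are unique
$x_+\ge\varepsilon_1$ and $x_-\in[\varepsilon_3,\varepsilon_2]$ with
$\theta_k(x_\pm)=\theta_\pm$. A point of $\cR$ with the given $\xi,\eta,k$
must satisfy
\begin{equation}\label{Tx}
2T^2=x_+-x_-,\qquad T^6(a\mp b)^2=-P_k(x_\pm),
\end{equation}
and its roots $e_i$ are the images of the $\varepsilon_i$ under the affine map
which sends $x_\pm$ to $\pm1$. This determines $h$ and $|a\mp b|$. The signs
of $a-b$ and $a+b$ are determined by (\ref{xieta}), unless $\xi=0$,
respectively $\|\eta\|\in\{0,2\pi\}$. In these cases $a-b$, respectively
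$a+b$, vanishes. Conversely these data do define a point of $\cR$ with the
given $\xi,\eta,k$, because a cubic is determined by its two leading
coefficients and its values at $\pm1$. We obtain a continuous bijection
$Z\times(0,1)\to\cR$.

Since $\Pi_0$ is a local diffeomorphism, for fixed $(\xi,\eta)$ the continuous
function $k\mapsto T$ is locally injective. It is therefore strictly monotone.
As $k\to1$ we have
$2T^2\ge\varepsilon_1-\varepsilon_2=8k^2K^2\to\infty$. As $k\to0$ we have
$\varepsilon_1,\varepsilon_2\to0$ and $\varepsilon_3\to-2\pi^2$, so that
$$
\theta_k(x)\to\sqrt{2x+4\pi^2}\qquad(x>-2\pi^2,\ x\ne0).
$$
The monotonicity of $\theta_k$ then implies
\begin{equation}\label{lim}
x_\pm\to\tfrac12(\theta_\pm^2-4\pi^2),\qquad 4T^2\to\theta_+^2-\theta_-^2 ,
\end{equation}
also when $(\xi,\eta)$ varies and converges as $k\to0$. Thus $k\mapsto4T^2$ is
an increasing bijection of $(0,1)$ onto $(\theta_+^2-\theta_-^2,\infty)$.
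Hence $\Pi_0$ is a bijection onto $D$.

If a sequence in $D$ tends to a boundary point, then $k\to0$ along it, because
$T$ is continuous in $(\xi,\eta,k)$ and strictly increasing in $k$. Now
$-P_k(x)\to2x^2(x+2\pi^2)$, and (\ref{bd}) follows from (\ref{Tx}) and
(\ref{lim}). \qed

For fixed $T$ let $D_T\subset\RR^2$ be the set of $z=(\Phi,\Psi)$ which
represent points of $D$. In general it is not convex, and for $T\le\pi$ it is
not connected. The following property replaces convexity. Let $\triangle(z)$
be the closed triangle with vertices $z$, $(\Phi,\Phi)$, $(\Psi,\Psi)$.

\begin{lm}\label{tri}
If $z\in D_T$, then $\triangle(z)\subset D_T$.
\end{lm}

\noindent{\bf Proof.} On passing from $z$ to a point of $\triangle(z)$, the
quantity $|\xi|$ decreases by some $d\ge0$ and $\eta$ changes by at most $d$.
Since $\theta_+\ge2\pi\ge\theta_-$ at both points, $\theta_+^2$ decreases by
at least $4\pi d$ and $\theta_-^2$ changes by at most $4\pi d$. \qed

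We shall also use the fact that a continuous injection of a connected oriented
manifold into an oriented manifold of the same dimension has constant local
degree. Thus {\it a smooth map whose Jacobian takes both signs on a connected
set is not injective}.

\medskip
\noindent{\bf Proof of Theorem \ref{full}.} The map $\Pi_m\circ\Pi_0^{-1}$
preserves $T$ and $\Phi$. By (\ref{dadb}) its Jacobian is
\begin{equation}\label{J1}
\partial\Psi_m/\partial\Psi=1+c\,G_{bb}.
\end{equation}
If $m>\frac12$, then $-1<c<-\frac13$. By Proposition \ref{ineq} ii) the
Jacobian takes both signs on the segment $a=b=0$, $|h|<1$. Hence ii) and iii)
fail.

Let $m\le\frac12$, so that $c\ge-\frac13$. Then (\ref{J1}) is positive by
Proposition \ref{ineq} i), which gives ii). Fix $T$ and $\Phi\in[0,2\pi)$. By
Lemma \ref{tri} the bounded open set $\{\Psi:(\Phi,\Psi)\in D_T\}$ is either
empty or an interval containing $\Phi$. The second case occurs exactly when
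$T^2>\Phi(2\pi-\Phi)$. On this interval $\Psi_m$ increases strictly, which
gives iii).

It remains to compute $\Psi_m-\Phi$ at the ends of the interval. At the lower
end $\xi>0$ and $4T^2=\theta_+^2-\eta^2$, where we take $|\eta|\le2\pi$. Put
$y=\frac12(\theta_++\eta)>0$. By (\ref{phipsi}), $y\equiv\Phi\pmod{2\pi}$, and
$$
\theta_+=y+T^2/y,\qquad \eta=y-T^2/y .
$$
The inequality $|\eta|\le2\pi$ says that $|y-\sqrt{T^2+\pi^2}\,|\le\pi$. From
(\ref{bd}) we get
$$
bT=\frac{4\pi^2(\theta_++\eta)-\theta_+^3-\eta^3}{4T^2}
=-\frac12\left(\frac{3T^2}y+\frac{y\,(y^2-4\pi^2)}{T^2}\right).
$$
As $\Psi-\Phi=2\pi-\theta_+$, this gives $\Psi_m-\Phi=-W(T,\Phi)$. The upper
end follows from the symmetry $(a,b)\mapsto(-a,-b)$, which changes the sign of
$(\Phi,\Psi_m)\in Z$. \qed

\noindent{\bf Proof of Theorem \ref{reduced}.} By (\ref{dadb})
\begin{equation}\label{J2}
\det\frac{\partial(T,a,\Psi_m)}{\partial(T,\Phi,\Psi)}
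=\frac{G_{aa}}{T}\,(1+c\rho).
\end{equation}
In view of (\ref{det}), the Jacobian of $\Pi_{m,a}$ has the sign of
$1+c\rho$. If $m>\frac35$, then $c<-\frac38$, and by Proposition \ref{ineq}
ii) this sign changes on the segment $a=b=0$, $|h|<1$. If $m<0$, then $c>0$,
and it changes on the segment $a=b=0$, $h>1$. In both cases ii) and iii) fail
for $a=0$.

Suppose now that i) holds, so $-\frac38\le c\le0$. Then ii) follows from
$\rho<\frac83$. Assume that two tori on one leaf have the same lattice. They
have the same $T$. Since the translation by $(2\pi,2\pi)$ adds $2\pi$ to
$\Psi_m$, we may represent them by distinct points $z=(\Phi,\Psi)$ and
$z'=(\Phi',\Psi')$ of $D_T$ such that
\begin{equation}\label{same}
a(z)=a(z'),\qquad \Psi_m(z)=\Psi_m(z').
\end{equation}
After exchanging $z$ and $z'$ if necessary, there are two cases.

\smallskip
{\it Case 1: $\Phi\le\Phi'$ and $\Psi\ge\Psi'$.} We claim that $z$ is joined
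to $z'$ by a broken line in $D_T$ on which $d\Phi\ge0\ge d\Psi$. If
$\Phi\ge\Psi$, then $z\in\triangle(z')$. If $\Phi'\le\Psi'$, then
$z'\in\triangle(z)$. In these cases we take the segment $zz'$. Otherwise there
is a number $x$ with $\max(\Phi,\Psi')\le x\le\min(\Phi',\Psi)$. The point
$(x,x)$ lies in both triangles, and we pass through it. This proves the claim.
Since $G_{aa}>0>G_{ab}$, the function $a$ increases strictly along this line,
contrary to (\ref{same}).

\smallskip
{\it Case 2: $\Phi<\Phi'$ and $\Psi<\Psi'$.} Consider on $D_T$ the function
$\ell=T(a+3b)-8\Psi$. We have
$$
d\ell=(G_{aa}+3G_{ab})\,d\Phi+(G_{ab}+3G_{bb}-8)\,d\Psi ,
$$
and both coefficients are negative by Proposition \ref{ineq} i).

We extend $\ell$ to the whole diagonal $\Phi=\Psi$. If $T>\pi$, the diagonal
lies in $D_T$. If $T\le\pi$, its part outside $D_T$ consists of the closed
segments $\|\eta\|\le2\sqrt{\pi^2-T^2}$. On such a segment take the
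representative $|\eta|<2\pi$. By (\ref{bd}), $Ta=Tb=\eta$ at its ends. As
$d\eta=2\,d\Psi$ on the diagonal, $\ell=4\eta-8\Psi$ has the same value at
both ends. We extend $\ell$ to the segment by this constant.

Now join $z$ to $z'$ by a broken line on which $d\Phi,d\Psi\ge0$, as follows.
Let $x=\max(\Phi,\Psi)$ and $x'=\min(\Phi',\Psi')$. If $x\le x'$, take the
line with vertices $z,(x,x),(x',x'),z'$. If $x>x'$, then either
$\Psi<\Psi'<\Phi<\Phi'$ or $\Phi<\Phi'<\Psi<\Psi'$. Pass through the corner
$(\Phi,\Psi')$ in the first case and through $(\Phi',\Psi)$ in the second.
This corner lies in $\triangle(z)\cap\triangle(z')$. By Lemma \ref{tri} the
line always lies in the union of $D_T$ and the diagonal. Along it $\ell$ is
continuous and non--increasing, and it decreases strictly near $z$. Thus
$\ell(z')<\ell(z)$. Since $a(z)=a(z')$, this means that
$$
T\big(b(z')-b(z)\big)<\tfrac83\,(\Psi'-\Psi).
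$$
For $-\frac38\le c\le0$ it follows that
$$
\Psi_m(z')-\Psi_m(z)=\Psi'-\Psi+c\,T\big(b(z')-b(z)\big)>0 ,
$$
again contrary to (\ref{same}). This proves iii). \qed

\section{The Lagrange top and Kolmogorov's condition}\label{last}

An integrable system satisfies Kolmogorov's condition on a Liouville torus if
the Hessian of the Hamiltonian with respect to the action variables is
non--degenerate there. For the top, local action variables are $(I,a,b)$,
where $2\pi\,dI=T\,dh-\Phi\,da-\Psi\,db$. On $\cM_a$ they are $(I,b)$.

There is also a second reduced system. It is obtained by fixing $b$ and
dividing by the rotations about the axis, and is known as the magnetic
spherical pendulum. Its period map is $(T,\Phi \bmod 2\pi)$.

\begin{thm}\label{kam}
On every Liouville torus
$$
\det\frac{\partial^2H}{\partial(I,a,b)^2}
=-\frac{\pi^2P(\ub)}{T^2V^2}\,(1+c\,G_{bb}),\qquad
\det\frac{\partial^2H}{\partial(I,b)^2}
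=-\frac{\pi^2P(\ub)}{T^2V^2}\,G_{aa}\,(1+c\rho).
$$
In the following table ``yes'' means that Kolmogorov's condition holds on all
Liouville tori and that the period map is injective, and ``no'' means that
both assertions are false.
\begin{center}
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{|l|c|c|c|c|}
\hline
$I_3/I_1$ & $(0,1)$ & $[1,\frac32]$ & $(\frac32,\frac85]$ &
$(\frac85,\infty)$\\ \hline
the top on ${\rm T^*SO(3)}$ & yes & yes & no & no\\ \hline
the system {\rm(\ref{EP})}, all $a$ & no & yes & yes & no\\ \hline
the magnetic pendulum, all $b$ & yes & yes & yes & yes\\ \hline
\end{tabular}
\end{center}
\end{thm}

\noindent{\bf Proof.} We have $T\,dH=2\pi\,dI+\Phi\,da+\Psi_m\,db$, so the
frequencies are $(2\pi,\Phi,\Psi_m)/T$. Their Jacobian with respect to
$(T,\Phi,\Psi_m)$ is $-2\pi/T^4$. The Jacobian of $(2\pi,\Psi_m)/T$ with
respect to $(T,\Psi_m)$ is $-2\pi/T^3$, and $\partial h/\partial I=2\pi/T$.
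Multiplying these by (\ref{det}), and by (\ref{J1}) or (\ref{J2}), we get the
two formulae. The first two rows of the table are now Theorems \ref{full} and
\ref{reduced}.

For fixed $b$ the Hamiltonians $H$ and $h$ differ by a constant. The exchange
of $a$ and $b$ preserves $P$ and exchanges $\Phi$ and $\Psi$. Thus the third
row is the case $m=0$ of Theorem \ref{reduced}. \qed

\noindent{\bf Remark.} In this notation Horozov's theorem \cite{Ho} is the
assertion that $G_{aa}\ne0$ for $a=0$. The local part of the third row is
close to \cite{Ho,GV}, since a translation of $\lambda$ removes the cubic term
of the spectral quartic. The first two rows depend on the sharp bounds of
Proposition \ref{ineq}.

\medskip

In all cases marked ``yes'', Kolmogorov's theorem \cite[Appendix 8]{Ar}
applies without exceptional tori. Every Liouville torus with Diophantine
frequencies survives, with the same frequencies, under any sufficiently small
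analytic perturbation of the Hamiltonian. For the first two rows this includes
a small change of the moments of inertia or of the center of mass.

\end{document}
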